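\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\begin{document}
\title{On the Gauge Independence of the Zero-Point Energy of a Conducting Shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-point energy of a perfectly conducting shell, computed from the potential and the ghosts, is proved to be independent of the gauge-averaging functional. No symmetry is assumed, and the boundary conditions may depend on the gauge. In any Lipschitz cavity, and in any stationary linear gauge with a well-posed ghost problem, the ghosts cancel the unphysical modes frequency by frequency, provided that algebraic multiplicities are used. The Lorenz gauge is solved for every value of the gauge parameter. The axial gauge, although valid in a ball, is shown to lose physical modes between concentric spheres. The same counting, applied in one more dimension, controls the $\zeta$-regularized determinants on a compact Riemannian manifold with boundary. For all smooth elliptic first-order gauges the total $\zeta(0)$ is the same, contrary to an earlier report, and the one-loop effective action changes only by a local term. This term need not vanish, but in even dimension its boundary part cancels between the two faces of a thin shell. In four dimensions the free energy of a smooth shell of any shape is therefore exactly gauge independent, without counterterms.
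\end{abstract}
\maketitle

\section*{1. Introduction}

A conductor changes the spectrum of the electromagnetic field, and hence the energy of its ground state. In units $\hbar=c=1$, the change for parallel plates of area $A$ at distance $d$,$^{1}$ and for a thin spherical shell of radius $R$,$^{2}$ is
\begin{equation}
E_{\rm plates}=-\frac{\pi^{2}A}{720\,d^{3}},\qquad
E_{\rm sphere}\simeq\frac{0.09}{2R}. \tag{1.1}
\end{equation}
Thin smooth shells of other shapes also have a finite energy.$^{3}$

In the Faddeev--Popov formalism the calculation involves the potential $A_\mu$, a gauge-averaging term $\Phi(A)^{2}/2\alpha$ and two ghost fields. A perfect conductor is described by$^{4,5}$
\begin{equation}
A_{\rm tan}=0,\qquad \Phi(A)=0,\qquad \varepsilon=0
\qquad\text{on the boundary}, \tag{1.2}
\end{equation}
where $A_{\rm tan}$ includes the temporal component and $\varepsilon$ stands for either ghost. A change of gauge thus alters both the differential operators and their domains.

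Esposito, Kamenshchik and Kirsten$^{4}$ solved this problem for the sphere in the Lorenz gauge with $\alpha=1$ (the Feynman gauge), and recovered Boyer's value. They left the equations for $\alpha\neq1$ unsolved, and named independence of $\Phi$ as the main open problem. They also observed that one-loop gauge independence had not been proved rigorously on manifolds with boundary. They later treated the axial gauge for the sphere.$^{6}$ Recent work on parallel plates likewise compares particular gauges.$^{7}$

Several more general results are available. Ward identities give gauge independence with boundaries at the level of formal determinants.$^{8}$ On closed manifolds, regularized partition functions depend only locally on the scalar products used to define them,$^{9}$ and the role of $\alpha$ in the Lorenz gauge is understood.$^{10}$ Mode calculations between two three-spheres give the same $\zeta(0)$ in different gauges.$^{11}$ The closest work is that of Vassilevich,$^{12}$ who showed by a change of variables in the path integral that gauges admissible for the \emph{same} boundary conditions are equivalent. For the family $\Phi=(\nabla^\mu+B^\mu)A_\mu$, where (1.2) depends on $B$, he reported that $\zeta(0)$ is gauge dependent in three and four dimensions.

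Here we prove gauge independence without that restriction. There are three results: an exact cancellation of modes (I), the gauge independence of $\zeta(0)$ and, up to a local term, of the effective action (II), and the exact gauge independence of the free energy of a thin shell (III). Result (II) includes the family just mentioned. Since it disagrees with Ref.~12, we also check it with the heat-kernel coefficients quoted there.

The algebra behind (I) is that of the auxiliary field$^{13}$ and of the quartet mechanism,$^{14}$ with a change of variables similar to that of Ref.~12. To pass from (I) to (II) we regard the Euclidean space-time as a cavity in one more dimension. We then borrow a device of Burghelea, Friedlander and Kappeler:$^{15}$ a difference of logarithms of determinants which is polynomial in a parameter is fixed by its asymptotics.

The paper is arranged as follows. Section 2 puts the field equations in triangular form, and Sec.~3 counts their solutions. Section 4 is devoted to the axial gauge. The effective action is studied in Sec.~5 and thin shells in Sec.~6. Conclusions and open problems are in Sec.~7, while analytic details and independent checks are in the Appendices.

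\section*{2. Triangular form of the field equations}

Let the cavity $\Omega$ be a finite disjoint union of bounded Lipschitz domains in $\mathbb R^3$, or a smooth compact Riemannian manifold each component of which has a boundary. We write the potential as $U=(A,\phi)$, with $A$ a one-form on $\Omega$ and $\phi=A_t$. Fields are complexified, and in this section all pairings are bilinear.

Let $X=H^1_0(\Omega)$, and let $Y$ be the closure of the smooth one-forms supported in the interior, in the norm $\|A\|+\|dA\|$. The first condition in (1.2) means that $U\in Y\oplus X$, and the third that $\varepsilon\in X$. The Dirichlet Laplacian $\Delta_D=\delta d$ is an isomorphism of $X$ onto its dual $X'$. Hence
\begin{equation}
Y=Y_T\oplus dX,\qquad Y_T=\{A\in Y:\ \delta A=0\}, \tag{2.1}
\end{equation}
and the sum is orthogonal in $L^2$. The embedding of $Y_T$ in $L^2$ is compact.$^{16}$ The operator $C$ defined on $Y_T$ by the form $(dA,dA')$ therefore has discrete eigenvalues $\omega_j^2\geq0$. The $\omega_j$ are the physical frequencies of the cavity. In a ball they are those of the TE and TM modes.

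Let $\tau$ stand for $\partial_t$, so that $\tau=i\omega$ on a harmonic mode. A \emph{stationary linear gauge} consists of a Hilbert space $W$, a polynomial family of bounded maps $\Phi(\tau):Y\oplus X\to W'$, and a bounded symmetric map $\alpha:W\to W'$. With an auxiliary field $b\in W$, the Lagrangian is
\[
\tfrac12\|\partial_tA-d\phi\|^2-\tfrac12\|dA\|^2
-\langle\Phi(\partial_t)U,b\rangle+\tfrac12\langle\alpha b,b\rangle .
\]
Its field equations, which we abbreviate as $\mathcal P(\tau)(U,b)=0$, are
\begin{equation}
\mathcal L(\tau)U+\Phi(-\tau)^{T}b=0,\qquad \Phi(\tau)U-\alpha b=0, \tag{2.2}
\end{equation}
where
\begin{equation}
\langle\mathcal L(\tau)U,U'\rangle=(dA,dA')+(\tau A-d\phi,\ \tau A'+d\phi'). \tag{2.3}
\end{equation}
If $W=X$ and $\alpha$ is a nonzero number, elimination of $b$ gives the usual gauge-fixed equations, and $b\in X$ becomes the second condition in (1.2). The choice $\alpha=0$ is also allowed, as are gauges which are nonlocal in space.

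Gauge transformations are generated by $G(\tau)\varepsilon=(d\varepsilon,\tau\varepsilon)$. The operators acting on the two ghosts are
\begin{equation}
Q(\tau)=-\Phi(\tau)G(\tau):X\to W',\qquad
\widetilde Q(\tau)=Q(-\tau)^T:W\to X'. \tag{2.4}
\end{equation}
We call the gauge \emph{regular} if $Q(\tau)$ is Fredholm for every $\tau\in\mathbb C$ and invertible for at least one $\tau$.

This condition is mild. Take $W=X$ and the general first-order functional
\begin{equation}
\Phi=h^{ij}\nabla_iA_j+B^iA_i+v^i\partial_tA_i+\tilde v^i\nabla_i\phi+p\,\partial_t\phi+\tilde p\,\phi, \tag{2.5}
\end{equation}
with real coefficients (Lipschitz on a domain, smooth on a manifold) and $h$ uniformly positive definite. Then $Q(0)$ is a scalar elliptic operator with no term of order zero, so it is invertible by the maximum principle.$^{17}$ The difference $Q(\tau)-Q(0)$ is compact from $X$ to $X'$. All these gauges, which include those of Lorenz and Coulomb, are therefore regular.

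By (2.1), fields and test fields can be written uniquely as
\begin{equation}
U=u+G(\tau)\varepsilon,\qquad U'=u'+G(-\tau)\varepsilon', \tag{2.6}
\end{equation}
with $u=(A_T,\psi)$ and $u'=(A_T',\psi')$ in $Y_T\oplus X$. These substitutions and their inverses are polynomial in $\tau$. Both $\varepsilon$ and $\varepsilon'$ drop out of (2.3), which becomes
\[
(dA_T,dA_T')+\tau^2(A_T,A_T')-(d\psi,d\psi').
\]
This is the form of $\mathcal L_0(\tau)=(C+\tau^2)\oplus(-\Delta_D)$. If $\Phi_0$ denotes the restriction of $\Phi$ to $Y_T\oplus X$, the system (2.2) is thus equivalent to
\begin{align}
\widetilde Q(\tau)\,b&=0, \tag{2.7a}\\
\mathcal L_0(\tau)\,u&=-\Phi_0(-\tau)^Tb, \tag{2.7b}\\
Q(\tau)\,\varepsilon&=\Phi_0(\tau)u-\alpha b. \tag{2.7c}
\end{align}
The diagonal form sought in Ref.~4 will not be needed.

\section*{3. Eigenvalue conditions and Casimir energy}

Let $T(\tau)$ be a polynomial family of Fredholm operators which is invertible somewhere. Denote by $n_T(\tau_0)$ the dimension of the space of solutions of $T(\partial_t)v=0$ having the form
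\begin{equation}
v(t)=e^{\tau_0t}\times(\text{a polynomial in }t). \tag{3.1}
\end{equation}
The coefficients of these solutions are the Jordan chains of $T$, so $n_T(\tau_0)$ is the algebraic multiplicity of $\tau_0$. It is finite and unchanged by transposition, and $T(\tau)^{-1}$ is meromorphic.$^{18}$

The operator $T(\partial_t)$ is surjective on functions of the form (3.1). Indeed, any such function equals $\Res_{\tau_0}e^{\tau t}F(\tau)$ with $F$ a polynomial in $(\tau-\tau_0)^{-1}$, and it is the image of $\Res_{\tau_0}e^{\tau t}T(\tau)^{-1}F(\tau)$.

In a regular gauge this applies to the three operators on the left of (2.7). Each solution $b$ of (2.7a) therefore extends to a solution of the whole system. The freedom in doing so consists of a homogeneous solution of (2.7b) and one of (2.7c), so the three dimensions add. We have proved the following.

\medskip\noindent
(I) \emph{In every regular gauge, for every $\alpha$ and every $\tau\in\mathbb C$,}
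\begin{equation}
n_{\mathcal P}(\tau)-n_Q(\tau)-n_{\widetilde Q}(\tau)=n_{\mathcal L_0}(\tau). \tag{3.2}
\end{equation}
\emph{The right-hand side does not involve the gauge. For $\tau\ne0$ it is the number of physical modes with $\omega_j^2=-\tau^2$.}
\medskip

In particular, for any weight $f$ for which the physical sum converges absolutely,
\begin{equation}
\frac12\sum_{{\rm Re}\,\omega>0}\bigl[n_{\mathcal P}-n_Q-n_{\widetilde Q}\bigr](i\omega)\,f(\omega)
=\frac12\sum_{\omega_j>0}f(\omega_j). \tag{3.3}
\end{equation}
The choice $f=\omega^{1-2s}$ gives $\zeta$-function regularization, and $f=\omega e^{-\sigma\omega}$ gives a cutoff. Any complex frequencies produced by the gauge cancel as well. Applied to a ball and to the region between it and an outer conductor, Eq.~(3.3) yields Boyer's mode sum before any limit is taken.

The use of algebraic multiplicities is essential. In the Lorenz gauge $\Phi=-\delta A-\partial_t\phi$, with $\alpha$ any real number, Eqs.~(2.7) read
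\begin{equation}
\begin{gathered}
(\Delta_D+\partial_t^2)b=0,\qquad (C+\partial_t^2)A_T=0,\qquad \Delta_D\psi=\partial_tb,\\
(\Delta_D+\partial_t^2)\varepsilon=-\partial_t\psi-\alpha b=(1-\alpha)b.
\end{gathered} \tag{3.4}
\end{equation}
The last equation is driven at resonance. Besides the physical modes there are thus two solutions for each Dirichlet eigenfunction, $\Delta_D\chi=\omega^2\chi$. One is the pure gauge with $\varepsilon=e^{i\omega t}\chi$. The other has $b=e^{i\omega t}\chi$ and
\begin{equation}
A=\frac{1-\alpha}{2i\omega}\,t\,e^{i\omega t}d\chi,\qquad
\phi=\left[\frac{1-\alpha}{2}\,t-\frac{1+\alpha}{2i\omega}\right]e^{i\omega t}\chi . \tag{3.5}
\end{equation}
This is the cavity version of the dipole modes known in free space.$^{13}$ By (3.2) these solutions form a complete list for $\omega\neq0$. With $\chi=j_l(\omega r)Y_{lm}$ and $j_l(\omega R)=0$, they solve the interior problem posed in Appendix B of Ref.~4.

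For $\alpha\ne1$ the mode (3.5) is not harmonic in time. Counting only harmonic solutions would give the physical energy \emph{minus} that of a Dirichlet scalar field, and hence a spurious dependence on $\alpha$.

\section*{4. Axial gauge}

Consider now $\Phi=A_r$ in the ball $r<R$, with $W=L^2$. All operators commute with rotations, so Secs.~2 and 3 apply to each angular momentum $l$ separately. The ghost operator is $-d/dr$, and the squared norm of $\varepsilon(r)Y_{lm}$ in $X$ is
\[
\int_0^R\bigl(r^2|\varepsilon'|^2+l(l+1)|\varepsilon|^2\bigr)dr .
\]
Since $\varepsilon(R)=0$, Hardy's inequality
\begin{equation}
\int_0^R|\varepsilon|^2dr\leq4\int_0^Rr^2|\varepsilon'|^2dr \tag{4.1}
\end{equation}
shows that $Q$ is bounded below. Its range contains every smooth $f$ with compact support in $(0,R)$. Indeed, $\varepsilon=\int_r^Rf$ is constant near the origin, where the gradient of $\varepsilon Y_{lm}$ is $O(1/r)$ and hence square integrable.

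Thus $Q$ is invertible for every $\tau$. There are no ghost modes, and by (3.2) the spectrum is exactly the physical one. This recovers the conclusion of Ref.~6 for the ball without solving a fourth-order equation.

In the region $R<r<R'$, however, the range of $Q$ is constrained by $\int_R^{R'}f\,dr=0$. The gauge is not regular, and it gives the wrong spectrum. To see this, follow the prescription of Refs.~4 and 6, in which $A_r$ and the ghosts vanish everywhere. For $\phi=a(r)Y_{lm}e^{i\omega t}$ and angular components $A_k=c(r)\partial_kY_{lm}e^{i\omega t}$, with $l\geq1$, the field equations give
\begin{equation}
i\omega a'=-\frac{l(l+1)}{r^2}c',\qquad c''+\omega^2c+i\omega a=0. \tag{4.2}
\end{equation}
Both $a$ and $c$ vanish at the two ends. The function $y=c'$ therefore obeys
\begin{equation}
-y''+\frac{l(l+1)}{r^2}y=\omega^2y,\qquad y'(R)=y'(R')=0,\qquad\int_R^{R'}y\,dr=0. \tag{4.3}
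\end{equation}
Without the integral condition this is the TM eigenvalue problem. Its lowest eigenfunction has no zeros, and so violates that condition. \emph{Between concentric spheres the axial prescription loses at least the lowest TM mode for every $l\geq1$.}

Between parallel plates the analogous condition removes only the mode with constant $y$. Its frequency does not depend on the separation, so the force between plates does not reveal the failure.

\section*{5. One-loop effective action}

Equation (3.3) regularizes a sum over frequencies. The covariant path integral instead regularizes the eigenvalues of the Euclidean operators, and these do not cancel in a general gauge. A further argument is needed.

Let $M$ be a smooth compact Riemannian manifold of dimension $m$, each component of which has a boundary. By an \emph{elliptic gauge} we mean
\begin{equation}
\Phi A=h^{\mu\nu}\nabla_\mu A_\nu+B^\mu A_\mu,\qquad
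h^{\mu\nu}\xi_\mu\xi_\nu>0\quad(\xi\neq0), \tag{5.1}
\end{equation}
with smooth real coefficients. A factor $\alpha^{-1/2}$, possibly depending on position, is absorbed in $\Phi$. The operators
\begin{equation}
P=\delta d+\Phi^*\Phi,\qquad Q=-\Phi d \tag{5.2}
\end{equation}
carry the boundary conditions (1.2). The maximum principle makes $Q+x$ invertible for all $x\geq0$, so its $\zeta$-function can be defined with the cut on the negative axis. The label $F$ will refer to the Feynman gauge $\Phi=-\delta$.

Let $H_1,\dots,H_k$ be a real orthonormal basis of $\ker P_F$, the harmonic fields with vanishing tangential part. An element of $\ker P$ is closed and annihilated by $\Phi$. By (2.1), $\ker P$ thus has the basis $A_i=H_i+dQ^{-1}\Phi H_i$. Its Gram matrix $\mathcal G_{ij}=(A_i,A_j)$ gives the volume element of the zero modes in gauge-invariant coordinates. The total $\zeta(0)$ and the effective action are then
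\begin{align}
\mathcal A_\Phi&=\zeta_P(0)+k-2\zeta_Q(0), \tag{5.3}\\
\Gamma_\Phi&=\tfrac12\log{\det}'P-\log\det Q-\tfrac12\log\det\mathcal G. \tag{5.4}
\end{align}
For differential operators $\log\det=-\zeta'(0)$, and the prime omits zero modes. The renormalization scale, whose logarithm multiplies $\mathcal A_\Phi$, is set to one.

We now take $M$ as the cavity of Sec.~2, with an additional time variable. We choose $W=X$, $\alpha=1$ and the functional $\Phi A-\tau\phi$. This gauge is of the type (2.5), and its ghost operator is $Q+\tau^2$. After eliminating $b$ and changing the sign of the equation for $\phi$, the system (2.2) becomes $P_\tau U=0$, where
\begin{equation}
P_\tau=\begin{pmatrix}P+\tau^2&-\tau(d+\Phi^*)\\-\tau(\delta+\Phi)&\Delta_D+\tau^2\end{pmatrix}. \tag{5.5}
\end{equation}
The domain consists of the $H^2$ fields with $A_{\rm tan}=\Phi A=\phi=0$ on $\partial M$, and does not depend on $\tau$. For real $\tau$ and $\nu$, integration by parts in the Hermitian product gives
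\begin{equation}
\bigl((P_\tau+\nu^2)U,U\bigr)=\|dA\|^2+\|\tau A-d\phi\|^2+\|\Phi A-\tau\phi\|^2+\nu^2\|U\|^2. \tag{5.6}
\end{equation}

We first check that $P_\tau+\nu^2$ is elliptic with parameter $(\tau,\nu)\in\mathbb R^2$. A null vector of the principal symbol annihilates the symbols of the four terms in (5.6). It vanishes if $\nu\neq0$. If $\nu=0$ and $(\xi,\tau)\neq0$, it has the form $(i\xi,\tau)\varepsilon$ with $(h(\xi,\xi)+\tau^2)\varepsilon=0$, and again vanishes. The symbol is thus positive definite. Consequently the problem with frozen coefficients on the half-line $x_m>0$ has $m+1$ independent decaying solutions, as many as there are boundary conditions.

Suppose that one of these, with $(\xi',\tau,\nu)\neq0$, satisfies the boundary conditions. The half-line version of (5.6) disposes of the case $\nu\neq0$. If $\nu=0$, put $\varepsilon=-\int_{x_m}^\infty A_m$. The vanishing of the first two terms gives $U=(d\varepsilon,\tau\varepsilon)$. The boundary conditions give $(i\xi',\tau)\varepsilon(0)=0$, so that $\varepsilon(0)=0$. The third term gives the frozen equation $(Q+\tau^2)\varepsilon=0$, and positivity of $h$ forces $\varepsilon=0$. This proves the Shapiro--Lopatinskii condition. For the Dirichlet problem of $Q+\tau^2+\nu^2$, ellipticity with parameter follows directly from positivity of $h$.

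It follows that $P_\tau$ is self-adjoint and nonnegative for real $\tau$. It is invertible for $\tau>0$, because by (5.6) a null vector satisfies $\tau A=d\phi$ and $(Q+\tau^2)\phi=0$.

Next, $P_\tau$ has the same multiplicities as the weak system (2.2). A solution in the domain of $P_\tau$ is a weak solution with $b=\Phi A-\tau\phi$. Conversely, take a weak solution of the form (3.1) and go through (2.7a)--(2.7c) in order, starting each time from the highest power of $t$. Every coefficient solves an elliptic boundary problem with smooth data. For $b$, $\psi$ and $\varepsilon$ this is a Dirichlet problem. For $A_T$ it is the Hodge Laplacian with relative boundary conditions, the source being smooth because the projection $1-d\Delta_D^{-1}\delta$ preserves smoothness. The weak solution is therefore smooth, and (3.2) gives
\begin{equation}
n_{P_\tau}-2\,n_{Q+\tau^2}=n_{\mathcal L_0}\qquad\text{at every point of }\mathbb C. \tag{5.7}
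\end{equation}

Let $K_\tau$ denote either $P_\tau$ or $Q+\tau^2$. Appendix A derives the following two properties from ellipticity with parameter.

\medskip\noindent
(a) There is an entire function $D_K$ of finite order whose zeros have the multiplicities $n_K$, and such that $\log\det K_\tau-\log D_K(\tau)$ is a polynomial for $\tau>0$.

\medskip\noindent
(b) As $\tau\to+\infty$,
\begin{equation}
\log\det K_\tau=\sum_{j=0}^m\bigl(2z_j\log\tau-w_j\bigr)\tau^{m-j}+O(\tau^{-1}). \tag{5.8}
\end{equation}
The coefficients are integrals of local densities over $M$ and $\partial M$, and $z_m=\zeta_{K_0}(0)+\dim\ker K_0$.
\medskip

Here a density is called local if its value at a point depends only on finitely many derivatives of the geometry and of $h,B$ at that point. Set
\[
\mathcal W_\Phi(\tau)=\log\det P_\tau-2\log\det(Q+\tau^2).
\]
By (5.7), the entire functions $D_PD_{Q_F}^2$ and $D_{P_F}D_Q^2$ have the same zeros. By Hadamard's theorem their ratio is the exponential of a polynomial. Property (a) then shows that
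\begin{equation}
\mathcal W_\Phi(\tau)-\mathcal W_F(\tau)\quad\text{is a polynomial for }\tau>0. \tag{5.9}
\end{equation}

A polynomial has no logarithms in its asymptotic expansion, and is determined by that expansion. Since $P_0=P\oplus\Delta_D$, the coefficient of $\tau^0\log\tau$ and the constant term give
\begin{equation}
\mathcal A_\Phi=\mathcal A_F,\qquad
\lim_{\tau\to0^+}(\mathcal W_\Phi-\mathcal W_F)=w_F-w_\Phi, \tag{5.10}
\end{equation}
where $w_\Phi=w_m(P_\tau)-2w_m(Q+\tau^2)$.

It remains to identify the limit. Exactly $k$ eigenvalues of $P_\tau$ tend to zero with $\tau$. The term of (5.5) linear in $\tau$ maps $(A,0)$, with $A\in\ker P$, to $(0,-\tau\delta A)$, which is orthogonal to $\ker P_0$. By second-order degenerate perturbation theory, the small eigenvalues are, up to $o(\tau^2)$, those of the form
\[
\tau^2\bigl[\|A\|^2-(\delta A,\Delta_D^{-1}\delta A)\bigr]=\tau^2\|A_T\|^2
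\]
on $\ker P$. The transverse part of $A_i$ is $H_i$, so their product is $\tau^{2k}(1+o(1))/\det\mathcal G$. The determinant formed from the remaining eigenvalues is continuous at $\tau=0$ (see Appendix A). Hence
\begin{equation}
\mathcal W_\Phi(\tau)=2k\log\tau+\log\det\Delta_D+2\Gamma_\Phi+o(1). \tag{5.11}
\end{equation}
Combining this with (5.10), we obtain the second result.

\medskip\noindent
(II) \emph{For every elliptic gauge (5.1), with its own boundary conditions (1.2),}
\begin{equation}
\mathcal A_\Phi=\mathcal A_F,\qquad \Gamma_\Phi-\Gamma_F=\tfrac12(w_F-w_\Phi). \tag{5.12}
\end{equation}
\emph{The total $\zeta(0)$ is thus gauge independent, and the effective action changes only by finite integrals of local densities over $M$ and $\partial M$.}
\medskip

The local term cannot be omitted. For a domain in $\mathbb R^3$, with $h$ equal to the flat metric and $B$ normal at the boundary, Appendix B gives
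\begin{equation}
\Gamma_\Phi-\Gamma_F=\frac1{64\pi}\int_{\partial M}|B|^2 . \tag{5.13}
\end{equation}

\section*{6. Thin shells}

Let $S$ be a smooth closed two-sided hypersurface in the interior of $M$, and let $M_S$ be $M$ cut along $S$. An elliptic gauge on $M$ induces one on $M_S$, and we impose (1.2) on both faces of $S$. The effective action of the shell is
\begin{equation}
\Gamma_\Phi^{\rm shell}=\Gamma_\Phi(M_S)-\Gamma_\Phi(M). \tag{6.1}
\end{equation}

Compare the coefficients $z_m$ and $w_m$ on the two manifolds. The volume integrals agree, and so do the integrals over $\partial M$. By Eq.~(A.3), the densities on the two faces of $S$ differ by the factor $(-1)^{m-1}$, so they cancel when $m$ is even. For $z_m$ this is the familiar cancellation of divergences between interior and exterior.$^{3}$ For $w_m$ it removes the local term in (5.12), and we conclude as follows.

\medskip\noindent
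(III) \emph{If $m$ is even, then $\mathcal A_\Phi(M_S)=\mathcal A_\Phi(M)$ and}
\begin{equation}
\Gamma_\Phi^{\rm shell}=\Gamma_F^{\rm shell} \tag{6.2}
\end{equation}
\emph{for every elliptic gauge on $M$.}
\medskip

The restriction on $m$ is necessary, since for $m=3$ the two faces contribute equally to (5.13).

For a static shell at inverse temperature $\beta$, take $M=S^1_\beta\times\Omega$ and $S=S^1_\beta\times\Sigma$. Here $\Omega\subset\mathbb R^3$ is a smooth conducting container and $\Sigma$ is any smooth closed surface inside it. The coefficients of $\Phi$ may depend on all four coordinates.

In the Feynman gauge the temporal modes and the spatial gradients cancel the ghosts. The remaining eigenvalues are $(2\pi n/\beta)^2+\omega_j^2$, with $n\in\mathbb Z$. Let $\zeta_{\rm ph}(s)=\sum_{\omega_j>0}\omega_j^{-2s}$, and let $k_0$ be the number of vanishing $\omega_j$. Poisson summation over $n$ gives
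\begin{equation}
\begin{split}
\zeta_{P_F}(s)-2\zeta_{Q_F}(s)={}&\frac{\beta\,\Gamma(s-\frac12)}{\sqrt{4\pi}\,\Gamma(s)}\,\zeta_{\rm ph}(s-\tfrac12)
-2s\sum_{\omega_j>0}\log(1-e^{-\beta\omega_j})\\
&-k_0(1+2s\log\beta)+O(s^2).
\end{split} \tag{6.3}
\end{equation}
Let $[\,\cdot\,]_\Sigma$ denote the value with the shell minus the value without it. Since $[\mathcal A_F]_\Sigma=0$, the function $[\zeta_{\rm ph}]_\Sigma$ is regular at $-\frac12$. Equations (6.2) and (6.3) now give, in every elliptic gauge,
\begin{equation}
\frac{\Gamma_\Phi^{\rm shell}}{\beta}=\frac12[\zeta_{\rm ph}]_\Sigma(-\tfrac12)
+\frac1\beta\Bigl[\sum_{\omega_j>0}\log(1-e^{-\beta\omega_j})+k_0\log\beta\Bigr]_\Sigma . \tag{6.4}
\end{equation}
As $\beta\to\infty$ only the first term survives. It is the physical zero-point energy, and agrees with (3.3). The equality holds for every container, so removal of the container is the same limit in all gauges. For concentric spheres this is the limit evaluated by Boyer.

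\section*{7. Concluding remarks}

The agreement between the ghost formalism and Boyer's calculation, found in Ref.~4, depends neither on spherical symmetry nor on the Feynman gauge. Our results may be summarized as follows.

First, the cancellation of unphysical modes is exact in every regular gauge, which settles the main open problem of Ref.~4 for this class. Second, the modes (3.5) show that algebraic multiplicities must be used, and the axial gauge between two spheres shows that regularity cannot simply be dropped. Third, the total $\zeta(0)$ is the same in all elliptic first-order gauges, even though their boundary conditions differ. Fourth, the finite part of the effective action can depend on the gauge, but only through a local term. Fifth, this term drops out for a thin shell in four dimensions, at every temperature.

Some problems remain open. Results (II) and (III) require smooth coefficients, so they do not cover the gauges singular at the centre of a ball for which gauge dependence was found in Ref.~11. We have also worked in a bounded container throughout, and have not constructed the determinants directly on an unbounded exterior region. Finally, an extension to Yang--Mills fields or gravity would have to do without the maximum principle for the ghost operator, and would require a new check of ellipticity with parameter.

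\appendix
\section{}

We derive here the properties used in Secs.~5 and 6. Write $K_\tau=K_0+\tau J+\tau^2$, where $J$ has order at most one.

We use the following theorem of elliptic theory.$^{20,21}$ Let a second-order differential boundary problem $K(\eta)$ on a smooth compact manifold depend polynomially on $\eta\in\mathbb R^l$, and be elliptic with parameter $\eta$. For large $|\eta|$ it is then invertible, and $\|v\|_{H^2}+|\eta|^2\|v\|\leq c\|K(\eta)v\|$ on its domain. Each power of the inverse is the sum of a truncated pseudodifferential operator and a singular Green operator. Their symbols have complete expansions in terms jointly homogeneous in $\eta$ and the cotangent variable, and these terms are determined locally by Seeley's recursion.

Take $\eta=(\tau,\nu)$ and an integer $N>m/2$. Integration of the symbols gives (cf.\ Ref.~22)
\begin{gather}
\Tr(K_\tau+\nu^2)^{-N}=\sum_{j=0}^mc_j(\tau,\nu)+O(|\eta|^{-2N-1}), \tag{A.1}\\
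c_j=\int_Me_j+\int_{\partial M}f_{j-1},\qquad f_{-1}=0. \tag{A.2}
\end{gather}
The local densities $e_j$ and $f_{j-1}$ are smooth for $\eta\ne0$ and homogeneous of degree $m-j-2N$.

Consider the two faces of a hypersurface $x_m=0$, using one coordinate system and one frame on both sides. At the point $x=0$ the recursion expands the operator as $\sum_iK_{(i)}$. Here $K_{(i)}$ collects the Taylor monomials $x^\gamma\partial^\kappa\tau^a\nu^{a'}$ with $|\kappa|+a+a'-|\gamma|=2-i$. The boundary operators are expanded likewise. The density $f_j$ is the term of total weight $j$ in the boundary part of the kernel, traced on the diagonal and integrated over the half-line.

The substitution $(x,\eta)\to(-x,-\eta)$ exchanges the two half-spaces and multiplies $K_{(i)}$ by $(-1)^i$. It acts in the same way on the boundary operators, up to overall signs which do not affect the conditions. Since the decaying solutions of the recursion are unique, $f_j^-(\eta)=(-1)^jf_j^+(-\eta)$. The densities are even in $\nu$. They are also even in $\tau$, because $\phi\to-\phi$ conjugates $P_\tau$ into $P_{-\tau}$. Hence
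\begin{equation}
f_j^-=(-1)^jf_j^+ . \tag{A.3}
\end{equation}
The same argument shows that $e_j=0$ for odd $j$.

To prove (b), we use the representation, valid for $\tau>0$ and $m/2<{\rm Re}\,s<N$,
\begin{equation}
\zeta_{K_\tau}(s)=\gamma_N(s)\int_0^\infty\lambda^{N-1-s}\,\Tr(K_\tau+\lambda)^{-N}d\lambda,
\qquad\gamma_N(s)=\frac{\Gamma(N)}{\Gamma(s)\Gamma(N-s)}. \tag{A.4}
\end{equation}
Note that $\gamma_N(s)=s+O(s^2)$. The term $c_j$ contributes $\tau^{m-j-2s}Z_j(s)$, where
\begin{equation}
Z_j(s)=\gamma_N(s)\int_0^\infty\lambda^{N-1-s}c_j(1,\sqrt\lambda)\,d\lambda. \tag{A.5}
\end{equation}
By homogeneity $c_j(1,\sqrt\lambda)=\lambda^{(m-j)/2-N}c_j(\lambda^{-1/2},1)$. Taylor expansion of the last factor continues the integral meromorphically with simple poles, so $Z_j$ is regular at $s=0$.

The remainder in (A.1) gives an integral which is holomorphic near $s=0$ and is $O(\tau^{-1})$ at that point. This proves (5.8), with $z_j=Z_j(0)$ and $w_j=Z_j'(0)$. These coefficients are obtained by linear operations in $\eta$ on $e_j$ and $f_{j-1}$, so they inherit locality and the parity (A.3). Moreover $z_m=c_m(0,1)$. This is the coefficient of $\lambda^{-N}$ in $\Tr(K_0+\lambda)^{-N}$, which equals $\zeta_{K_0}(0)+\dim\ker K_0$.

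For bounded $\tau$, Eq.~(A.1) gives an expansion in powers of $\lambda^{-1/2}$ with coefficients polynomial in $\tau$ and a uniform remainder $O(\lambda^{-N-1/2})$. Omit from (A.4) the eigenvalues which tend to zero with $\tau$. The trace is then continuous in $(\tau,\lambda)$ down to $\tau=\lambda=0$, and dominated convergence gives the continuity used in (5.11).

To prove (a), put $T(\tau)=K_\tau K_1^{-1}-1$. This is a quadratic polynomial in $\tau$ whose coefficients map $L^2$ to $H^1$, and hence lie in the Schatten class of index $m+1$. The regularized Fredholm determinant $D_K=\det_{m+1}(1+T)$ is entire and satisfies$^{19}$
\[
|D_K|\leq\exp\bigl(c\,\|T\|_{m+1}^{m+1}\bigr),
\]
so it has finite order. Its logarithmic derivative is
\begin{equation}
\partial_\tau\log D_K=\Tr\Bigl[K_\tau'K_\tau^{-1}-T'\sum_{i=0}^{m-1}(-T)^i\Bigr], \tag{A.6}
\end{equation}
where primes denote $\tau$-derivatives. The subtracted term is a polynomial of degree at most $2m-1$, and drops out of contour integrals. The argument principle of Gohberg and Sigal$^{18}$ states that $\Tr\oint K_\tau'K_\tau^{-1}d\tau=2\pi i\,n_K(\tau_0)$ for a small circle around $\tau_0$. The zeros of $D_K$ thus have the multiplicities $n_K$.

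Now let $\mathcal R=(K_\tau+\lambda)^{-1}$, with $\lambda\geq0$ and $\tau$ in a compact subset of $(0,\infty)$. By the elliptic estimate, the $n$th singular values of $\mathcal R$ and $K_\tau'\mathcal R$ are $O((n^{2/m}+\lambda)^{-1})$ and $O((n^{2/m}+\lambda)^{-1/2})$. We also have
\[
\partial_\tau\mathcal R=-\mathcal RK_\tau'\mathcal R,\qquad
\partial_\tau(K_\tau'\mathcal R)=2\mathcal R-(K_\tau'\mathcal R)^2,\qquad
\partial_\lambda\mathcal R=-\mathcal R^2 .
\]
Each $\tau$-derivative therefore lowers the exponent by $\frac12$, and each $\lambda$-derivative lowers it by $1$. With $q=2m+1$, H\"older's inequality shows that $\theta(\tau,\lambda)=\Tr\partial_\tau^{q-1}(K_\tau'\mathcal R)$ exists and that $\partial_\lambda^i\theta=O((1+\lambda)^{(m-q)/2-i})$.

Since $\partial_\tau\Tr\mathcal R^N=-N\Tr(K_\tau'\mathcal R^{N+1})$, we find
\begin{equation}
\partial_\lambda^N\theta=(-1)^{N-1}(N-1)!\;\partial_\tau^q\Tr\mathcal R^N. \tag{A.7}
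\end{equation}
After $q$ derivatives in $\tau$, the integral (A.4) thus converges near $s=0$. (To justify the interchange with analytic continuation, apply the argument first to divided differences of order $q$.) Integrating by parts $N$ times, and then using (A.6), we obtain
\begin{equation}
\partial_\tau^q\log\det K_\tau=-\int_0^\infty\lambda^{N-1}\partial_\tau^q\Tr\mathcal R^N\,d\lambda
=\theta(\tau,0)=\partial_\tau^q\log D_K. \tag{A.8}
\end{equation}
This proves (a).

\section{}

We check (II) for the family of Ref.~12, and derive (5.13). The metric is flat, $\Phi=(\nabla^\mu+B^\mu)A_\mu$, and $B=bn$ on $\partial M$, where $n$ is the inward normal. In this Appendix $b$ denotes that normal component, and $b'=n^\mu n^\nu\nabla_\mu B_\nu$. For a tangential frame $e_i$ we put $\nabla_in=-L_{ij}e_j$, $L=L_{ii}$ and $\Lambda=L_{ij}L_{ij}$. On the boundary $\nabla\cdot B=b'-bL$.

One has$^{12}$ $P=-[(\nabla+\varpi)^2+\mathcal E]$, where
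\begin{equation}
\varpi_\mu=\tfrac12(e_\mu\otimes B-B\otimes e_\mu),\qquad
\mathcal E_{\mu\nu}=\nabla_{(\mu}B_{\nu)}+\tfrac14\bigl[\delta_{\mu\nu}B^2+(m-6)B_\mu B_\nu\bigr]. \tag{B.1}
\end{equation}
For $Q$ the corresponding quantities are $\frac12B_\mu$ and $\mathcal E_Q=-\frac12\nabla\cdot B-\frac14B^2$. The normal component of $A$ obeys a Robin condition with coefficient $\mathcal S=b-L$, and the other components obey Dirichlet conditions. Let $\Psi=2n\otimes n-1$. Its tangential derivative must be taken with the full connection $\nabla+\varpi$:
\begin{equation}
\Psi_{:i}=(b\,\delta_{ij}-2L_{ij})(e_j\otimes n+n\otimes e_j). \tag{B.2}
\end{equation}

Let $a_j$ be the coefficient of $t^{(j-m)/2}$ in the heat trace. We use the formulas for mixed boundary conditions$^{23}$ as quoted in Ref.~12. Apart from the factor $(4\pi)^{-(m-1)/2}/384$, the parts of the integrand of $a_3(P)-2a_3(Q)$ which depend on $B$ are
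\begin{align*}
96\tr\Psi\mathcal E&:\quad96b'+96bL-96b^2,\\
96\mathcal SL+192\mathcal S^2&:\quad-288bL+192b^2,\\
-12\tr\Psi_{:i}\Psi_{:i}&:\quad96bL-24(m-1)b^2,\\
192\,\mathcal E_Q&:\quad-96b'+96bL-48b^2 .
\end{align*}
Their sum is $24(3-m)b^2$, so the gauge-dependent part of $a_3(P)-2a_3(Q)$ is
\begin{equation}
(4\pi)^{-(m-1)/2}\,\frac{3-m}{16}\int_{\partial M}b^2 . \tag{B.3}
\end{equation}
It vanishes for $m=3$, the dimension in which this coefficient equals $\mathcal A_\Phi$.

For $m=4$ we need $a_4(P)-2a_4(Q)$, from which we remove the factor $(4\pi)^{-2}/360$. Let $\mathcal F$ be the curvature of the connection. The volume terms $180\,\mathcal E^2+30\,\mathcal F^2$, with the ghosts included, add up to the divergence
\[
120\,\nabla_\mu(B_\nu\nabla_\nu B_\mu-B_\mu\nabla\cdot B)-60\,\nabla\cdot(B^2B).
\]
This must be converted to a boundary term, as must $60\,\mathcal E_{;\mu\mu}$. With the ghosts included and tangential divergences dropped, the parts which depend on $B$ are
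\begin{align*}
\mathcal E^2,\ \mathcal F^2&:\quad60b^3-120b^2L,\\
\mathcal E_{;\mu\mu},\ \mathcal E_{;n}&:\quad-540bb'+360b'L+360b\Lambda,\\
\mathcal EL&:\quad240b'L-240bL^2+120b^2L,\\
\mathcal S\mathcal E&:\quad720bb'-720b'L-180b^3+180b^2L,\\
\mathcal SL^2,\ \mathcal S\Lambda,\ \mathcal S^2L,\ \mathcal S^3&:\quad480b^3-960b^2L+624bL^2+48b\Lambda,\\
\Psi\Psi_{:i}\mathcal F_{in}&:\quad60b^2L-180bb'+120b'L-120b\Lambda,\\
\text{terms quadratic in }\Psi_{:i}&:\quad-360b^3+720b^2L-384bL^2-288b\Lambda .
\end{align*}
Each of the six monomials has total coefficient zero, as (II) requires.

To obtain (5.13), take $m=3$. For these gauges $J$ is multiplication by a matrix linear in $B$, and $\Tr e^{-tP_\tau}=e^{-t\tau^2}\Tr e^{-t(P_0+\tau J)}$. The part of this trace corresponding to $c_3$ is a boundary integral of weight two. It is even in $\tau$, and each power of $\tau$ outside the exponential comes with a factor $B$. After subtraction of the ghosts and of the Feynman value, it therefore has the form
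\[
e^{-t\tau^2}(\sigma_0+\sigma_1t\tau^2).
\]
By Mellin transformation, the corresponding combination of the functions $Z_3(s)$ is $\sigma_0+\sigma_1s$.

Equation (B.3) with $m=3$ gives $\sigma_0=0$. Moreover, after $\phi\to i\phi$ the operator $P_\tau$ is a Fourier component of $P$ on $M\times\mathbb R$. Integration with $d\tau/2\pi$, which gives $(4\pi t)^{-1/2}(\sigma_0+\frac12\sigma_1)$, must therefore reproduce (B.3) with $m=4$, per unit length. Hence
\begin{equation}
w_\Phi-w_F=\sigma_1=-\frac1{32\pi}\int_{\partial M}b^2, \tag{B.4}
\end{equation}
and (5.12) yields (5.13).

Finally, the zero-mode factor in (5.4) can be tested on an interval of length $\ell$, with $\Phi=d/dx+B$ and $B$ constant. The nonzero eigenvalues of $P$ and $Q$ are $(n\pi/\ell)^2+B^2$ and $(n\pi/\ell)^2+B^2/4$, with $n\geq1$. The zero mode is proportional to $e^{-Bx}$. Thus
\begin{equation}
{\det}'P=\frac{2\sinh B\ell}{B},\qquad\det Q=\frac{4\sinh(B\ell/2)}{B},\qquad
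\mathcal G=\frac{B\ell}2\coth\frac{B\ell}2, \tag{B.5}
\end{equation}
and $e^{2\Gamma_\Phi}=1/(2\ell)$ for every $B$.

\end{document}
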